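\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Planar incidence webs of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the plane, a web of maximal rank need not be algebraizable. We prove that it
is algebraizable, whatever its order $d$, if it is an algebraic incidence web
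satisfying two global conditions of general position. The main step concerns a
two-dimensional family of divisors of degree $d$ on a smooth connected curve,
with no linear equivalence assumed. If $(d-1)(d-2)/2$ independent holomorphic
forms have zero trace on the family, then it lies over the line sections of a
smooth plane curve.
\end{abstract}

\maketitle

This text takes up, for webs of curves on a surface, the question that Pirio
\cite{P} studied in codimension at least two. The proofs do not depend on that
paper. All varieties are complex, and $d$ is an integer with $d\geq4$.

\section{Introduction and statement of the results}

We first recall the problem and what is known about it. The books \cite{BB} and
\cite{PPbook} give the background.

\subsection{Planar webs and their rank}

\subsubsection{}
A germ of {\bf planar $d$-web} $\T$ is given by submersions
$u_1,\dots,u_d:(\C^2,0)\to(\C,0)$ with $du_i\wedge du_j\neq0$ for $i\neq j$. An
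{\bf abelian relation} is a $d$-tuple of holomorphic forms
$\omega_i=\phi_i(u_i)\,du_i$ whose sum is zero. The dimension of the space of
abelian relations is the {\bf rank} of $\T$. Bol proved that it is at most
\[
\rho(d)=\frac{(d-1)(d-2)}2,
\]
and $\T$ has {\bf maximal rank} when equality holds.

\subsubsection{}
A reduced curve $V\subset\PP^2$ of degree $d$ defines a web $\T_V$ on the dual
plane $\check\PP^2$: the $u_i$ are the points at which a variable line meets
$V$. By Abel's theorem, $\T_V$ has maximal rank. A web is {\bf algebraizable} if
it is locally isomorphic to some $\T_V$.

\subsection{The algebraization problem in the plane}

Chern and Griffiths asked for the classification of the webs of maximal rank of
type $(r,n)$, that is, of codimension $r$ in dimension $rn$ (see \cite{CG}).
Assume that $d\geq(r+1)(n-1)+2$. These webs are algebraizable if $r=1$ and
$n\geq3$, by work of Bol and Tr\'epreau \cite{Tr}. By work of Pirio and
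Tr\'epreau \cite{PT} they are algebraizable if $r\geq2$, unless $n\geq3$ and
$d=(r+2)(n-1)+1$. For that value of $d$, and for several pairs $(r,n)$, Pirio
\cite{P} found counterexamples. Each is defined by an algebraic family of
$0$-cycles on a smooth projective variety, and all its abelian relations come
from holomorphic forms with zero trace.

The type $(1,2)$ is the least understood. Lie's theorem settles $d=4$, but there
are non-algebraizable webs of maximal rank for $d=5$ (Bol \cite{Bol}) and for
every $d\geq5$ (Mar\'in, Pereira and Pirio \cite{MPP}). The results for
arbitrary $d$ that we know of start from some form of linearity. A web of
maximal rank whose leaves are straight lines is algebraizable \cite{BB}.
Pereira and Pirio \cite{PPcdql} treat global webs made of linear foliations and
one further foliation. Falla Luza, Mar\'in and Pereira \cite{FMP} treat the
superposition of a web $\T_V$ with the dual web of a foliation that leaves $V$
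invariant.

Here we make no linearity assumption, and we ask instead that the web be in
general position in a global sense.

\subsection{Incidence webs}

\subsubsection{}
Let $Z$ be a smooth connected projective curve and $Z^{(d)}$ its $d$-th
symmetric product. Let $\Sigma$ be a normal irreducible projective surface with
a finite morphism $\Sigma\to Z^{(d)}$, $x\mapsto D_x$. The pair $(Z,\Sigma)$ is
{\bf admissible} if, near a general point of $\Sigma$,
\[
D_x=u_1(x)+\dots+u_d(x)\qquad\text{with}\quad du_i\wedge du_j\neq0
\text{ for }i\neq j .
\]
The $u_i$ then define the {\bf incidence web} $\T_{(Z,\Sigma)}$. Every algebraic
incidence web of type $(1,2)$ in the sense of \cite{P} whose curve is irreducible
takes this form, after normalizing the curve and changing the birational model of
the parameter surface.

The {\bf trace} of a form $\omega$ on $Z$ is $\sum_iu_i^*\omega$. We write
$\A(Z,\Sigma)$ for the space of holomorphic $1$-forms on $Z$ with zero trace. It
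embeds in the space of abelian relations of $\T_{(Z,\Sigma)}$.

\subsubsection{}
Analytic continuation permutes the $u_i$, and this defines the {\bf monodromy
group} of the pair. A {\bf fold} is an irreducible curve $F\subset\Sigma$ such
that the monodromy around $F$ is a transposition and the divisors $D_x$,
$x\in F$, have no common point. The pair is {\bf in general position} if
\begin{itemize}
\item[(G1)] for all $a,b\in Z$, only finitely many $x\in\Sigma$ satisfy
$D_x\geq a+b$;
\item[(G2)] the monodromy group is the symmetric group $\mathfrak S_d$, and there
is a fold.
\end{itemize}
These conditions hold for the line sections of a smooth plane curve. They also
hold, for any $Z$, when $\Sigma$ is a general complete intersection of large
degree in $Z^{(d)}$. They do not bound the genus of $Z$, the irregularity of
$\Sigma$, or the number of points in which two leaves meet. They allow tangencies
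of any order between the foliations along curves that are not leaves.

\subsection{The results}

\begin{theorem}\label{T1}
Let $(Z,\Sigma)$ be an admissible pair in general position. If
$\T_{(Z,\Sigma)}$ has maximal rank, then it is algebraizable. More precisely, it
is locally isomorphic to $\T_V$ for a smooth plane curve $V$ of degree $d$.
\end{theorem}

This statement assumes nothing about the nature of the abelian relations. We
deduce it from the next one, which assumes nothing about the position of the
leaves.

\begin{theorem}\label{T2}
Let $(Z,\Sigma)$ be any admissible pair with $\dim\A(Z,\Sigma)=\rho(d)$. Then
there are a smooth plane curve $V$ of degree $d$ and finite surjective morphisms
$f:Z\to V$ and $\varphi:\Sigma\to\check\PP^2$ such that, for every $x$, the
divisor $f_*D_x$ is cut on $V$ by the line $\varphi(x)$. Moreover
\[
\T_{(Z,\Sigma)}=\varphi^*\T_V\qquad\text{and}\qquad
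\A(Z,\Sigma)=f^*H^0(V,K_V).
\]
\end{theorem}

So the construction of \cite{P}, applied to a smooth connected curve, never gives
a non-algebraizable planar web of maximal rank. When the $D_x$ are linearly
equivalent, Theorem~\ref{T2} follows at once from Castelnuovo's bound. The
difficulty is that they need not be (Example~\ref{Prym}), so that Abel's theorem
provides no linear system to start from. A related difficulty is met in the study
of abelian varieties in $W_d(Z)$ \cite{AH,KV}, where the group law supplies linear
systems. Our families have no group law.

Theorem~\ref{T2} has two further consequences. In the first, the leaves are not
assumed to be algebraic. A global $d$-web on a smooth projective surface $Y$ is
{\bf irreducible} if its directions sweep out an irreducible surface in
$\PP(TY)$. A desingularization $\widetilde Y$ of that surface carries a
tautological foliation. A {\bf global holomorphic abelian relation} is a
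holomorphic $1$-form on $\widetilde Y$ that vanishes on the leaves and has zero
trace on $Y$.

\begin{corollary}\label{C1}
An irreducible $d$-web on a smooth projective surface $Y$ with $\rho(d)$
independent global holomorphic abelian relations is the pull-back of $\T_V$, for
some smooth plane curve $V$, by a rational map $Y\dashrightarrow\check\PP^2$.
\end{corollary}

The second is an analogue, for plane curves of any degree, of Lie's description
of the Jacobians of quartics by double translation surfaces.

\begin{corollary}\label{C2}
An abelian variety $P$ of dimension $\rho(d)$ is isogenous to the Jacobian of a
smooth plane curve of degree $d$ if and only if it contains an irreducible curve
$C$ with the following properties: $C-C$ generates $P$, and some irreducible
component of a fibre of the addition map $C^d\to P$ surjects onto $C\times C$
under every projection to two factors.
\end{corollary}

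The paper is organized as follows. Section~\ref{S2} translates the hypothesis of
Theorem~\ref{T2} into a statement about the Jacobian of $Z$. In Section~\ref{S3}
we recover the bound $\rho(d)$ from the Hodge index theorem. In the case of
equality, the height of a divisor $D_x$ defined over a function field is
determined by any two of its points. In Section~\ref{S4} we fix a point $t$ and
move from divisor to divisor through $t$, keeping a second point at each step.
The height does not change, and Mumford's inequality \cite{Mu} forces this walk
to be finite, and then trivial. This gives Theorem~\ref{T2} and its corollaries.
Theorem~\ref{T1} is proved in Section~\ref{S5}, and Section~\ref{S6} says what
remains open.

\section{Traces and the Jacobian}\label{S2}

Let $(Z,\Sigma)$ be an admissible pair. We embed $Z$ in its Jacobian $J$ by
choosing a base point, and we write $\theta$ for the principal polarization.

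\subsection{Reduction to primitive pairs}

Let $B\subset J$ be the abelian subvariety generated by the classes $D_x-D_y$.
The trace of a holomorphic form on $Z$ is the pull-back of the corresponding
invariant form by the Abel--Jacobi map $\Sigma\to J$. Hence
\[
\A(Z,\Sigma)=H^0(J/B,\Omega^1).
\]
We put $g=\dim J/B$. The pair is {\bf primitive} if two non-constant morphisms
$a,b$ from an irreducible variety to $Z$ are equal whenever $a-b$ is constant in
$J/B$.

\begin{lemma}\label{prim}
If $g\geq2$, there is a finite morphism $f:Z\to Z'$ onto a smooth curve such that
the divisors $f_*D_x$ make $(Z',\Sigma)$ a primitive admissible pair, with the
same web and with $\A(Z,\Sigma)=f^*\A(Z',\Sigma)$.
\end{lemma}

\begin{proof}
The image of $Z$ in $J/B$ generates $J/B$, so it is not a translate of an elliptic
curve. The group of translations preserving it is therefore finite. Let $P$ be
the quotient of $J/B$ by this group, $C$ the image of $Z$ in $P$, and $Z'$ the
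normalization of $C$. No non-zero translation of $P$ preserves $C$.

The map $Z^{(d)}\to Z'^{(d)}$ is finite and the $f\circ u_i$ define the same web as
the $u_i$, so $(Z',\Sigma)$ is admissible. A form $\omega'$ on $Z'$ has the same
trace as $f^*\omega'$, and every element of $\A(Z,\Sigma)$ comes from $P$. This
gives the equality of spaces.

Up to a translation, $Z'\to P$ factors through the quotient $J'/B'$ attached to
$(Z',\Sigma)$. If $a,b$ are non-constant morphisms to $Z'$ and $a-b$ is constant in
$J'/B'$, then $a-b$ is a constant $c$ in $P$. Thus $C+c=C$ and $c=0$. Since
$Z'\to C$ is birational, $a=b$.
\end{proof}

\begin{example}\label{Prym}
Let $f:Z\to V$ be a connected \'etale double cover of a smooth plane curve of
degree $d$. Let $\Sigma$ be the normalization of a component of the inverse image
in $Z^{(d)}$ of the net of line sections. These are special subvarieties of Prym
varieties in the sense of \cite{Be}. Here $\A(Z,\Sigma)=f^*H^0(V,K_V)$ and $B$ is
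the Prym variety, of dimension $\rho(d)-1$. So $B$ can be non-zero in
Theorem~\ref{T2}. We shall prove that it vanishes for primitive pairs.
\end{example}

\subsection{Some divisor classes}

We use standard facts about Jacobians and correspondences; see
\cite[Ch.~11 and 12]{BL}. Let $A\subset J$ be the complement of $B$ with respect
to $\theta$. It has dimension $g$. Let $p_A,p_B\in\operatorname{End}(J)\otimes\Q$
be the two projectors. For morphisms $a,b$ from a projective variety $T$ to $J$,
put
\[
[a,b]=(a+b)^*\theta-a^*\theta-b^*\theta\in\NS(T)_\Q .
\]
This pairing is symmetric and bilinear, and it vanishes if one argument is
constant. The class $[a,a]=2a^*\theta$ is nef, and $[p_Aa,p_Bb]=0$.

On $Z\times Z$, let $e_1,e_2$ be the pull-backs of a point by the projections
$\mathrm{pr}_1,\mathrm{pr}_2$, and let $\Delta$ be the diagonal. Put
$\gamma^A=[p_A\mathrm{pr}_1,p_A\mathrm{pr}_2]$ and
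$\gamma^B=[p_B\mathrm{pr}_1,p_B\mathrm{pr}_2]$. Then
\begin{equation}\label{diag}
[\mathrm{pr}_1,\mathrm{pr}_2]=\gamma^A+\gamma^B=e_1+e_2-\Delta .
\end{equation}
The space $H^1(Z,\C)$ is the direct sum of $H_A=H^1(J/B,\C)$ and
$H_B=H^1(J/A,\C)$, which are orthogonal for the cup product. We have
$\gamma^A\in H_A\otimes H_A$, $\gamma^B\in H_B\otimes H_B$ and
\begin{equation}\label{num}
\gamma^A\cdot e_1=\gamma^A\cdot e_2=0,\qquad \gamma^A\cdot\Delta=2g,\qquad
(\gamma^A)^2=-2g .
\end{equation}

Finally, let $S$ be the normalization of an irreducible component of
$\Sigma\times_{Z^{(d)}}Z^d$. It is a Galois cover of $\Sigma$, and the $u_i$ become
morphisms $S\to Z$. We put
\[
\pi_{ij}=(u_i,u_j):S\to Z\times Z,\qquad c_i=u_i^*(\text{point}),\qquad
H=c_1+\dots+c_d .
\]
The class $H$ is ample because $S\to Z^d$ is finite. For $i\neq j$ the morphism
$\pi_{ij}$ is surjective, of degree $\delta_{ij}=c_i\cdot c_j>0$. Equalities of
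divisor classes are numerical, and cohomological computations on $S$ are made on a
desingularization.

\section{The Hodge index theorem and its case of equality}\label{S3}

\subsection{The inequality}
Consider on $Z\times Z$ the class
\[
\Lambda=(d-1)(e_1+e_2)+\gamma^A .
\]

\begin{proposition}\label{hodge}
We have $g\leq\rho(d)$. If $g=\rho(d)$, then
\begin{equation}\label{key}
\pi_{ij}^*\Lambda=H\qquad\text{for all }i\neq j .
\end{equation}
In that case $\Lambda$ is ample, and the $\pi_{ij}$ are finite and flat, all of the
same degree $\delta$.
\end{proposition}

\begin{proof}
We argue as for the Castelnuovo--Severi inequality. Put
$\gamma_{ij}=[p_Au_i,p_Au_j]$, $\lambda_i=c_i\cdot H$,
$x_{ij}=\gamma_{ij}\cdot H$ and $L=H^2=\sum\lambda_i$. Since $p_A\sum_ju_j$ is
constant, $\sum_j\gamma_{ij}=0$. By \eqref{num}, $\gamma_{ii}=2g\,c_i$. Therefore
\begin{equation}\label{sums}
\sum_{j\neq i}\delta_{ij}=\lambda_i,\qquad \sum_{j\neq i}x_{ij}=-2g\lambda_i .
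\end{equation}
We may assume that $g>0$. For $i\neq j$, \eqref{num} shows that
\[
E_{ij}=H-\frac{\lambda_jc_i+\lambda_ic_j}{\delta_{ij}}
+\frac{x_{ij}}{2g\,\delta_{ij}}\,\gamma_{ij}
\]
is orthogonal to $c_i$, $c_j$ and $\gamma_{ij}$. As $(c_i+c_j)^2>0$, the Hodge index
theorem gives $E_{ij}\cdot H=E_{ij}^2\leq0$, that is,
\begin{equation}\label{pair}
L\,\delta_{ij}+\frac{x_{ij}^2}{2g}\leq2\lambda_i\lambda_j ,
\end{equation}
with equality only if $E_{ij}=0$. Sum over $j\neq i$, and use \eqref{sums} and the
Cauchy--Schwarz inequality. We get
\[
L\lambda_i+\frac{2g\lambda_i^2}{d-1}\leq2\lambda_i(L-\lambda_i),
\qquad\text{hence}\qquad
\Big(2+\frac{2g}{d-1}\Big)\lambda_i\leq L .
\]
Summing over $i$ gives $2g\leq(d-1)(d-2)$.

If $g=\rho(d)$, all these inequalities are equalities. So every $\lambda_i$ equals
$\lambda=L/d$, and $x_{ij}=-(d-2)\lambda$. Then \eqref{pair} gives
$\delta_{ij}=\lambda/(d-1)$, and $E_{ij}=0$ becomes \eqref{key}. Since $H$ is ample,
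$\pi_{ij}$ is finite and $\Lambda$ is ample. A finite surjective morphism from a
normal surface to a smooth surface is flat.
\end{proof}

\subsection{Consequences of equality}
Until the end of Section~\ref{S4} we assume that $g=\rho(d)$. The indices $i,j,k$
are always distinct.

\begin{lemma}\label{Bpart}
\begin{enumerate}
\item Consider the morphism $Z\times Z\to J$ that sends $y$ to the sum of the points
$u_k(x)$, for $x\in\pi_{ij}^{-1}(y)$ counted with multiplicity. Its composition
with $p_B$ is constant.
\item We have $\pi_{jk}^*\gamma^B\cdot\pi_{ij}^*\xi=0$ for all
$\xi\in\NS(Z\times Z)_\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\in H_B$, $\zeta\in H^1(Z,\C)$ and $l\in\{i,j\}$. Using \eqref{key} twice,
\[
\int_Su_k^*\eta\cup u_l^*\zeta\cup\pi_{ij}^*\Lambda
=\int_Su_k^*\eta\cup u_l^*\zeta\cup\pi_{kl}^*\Lambda
=\delta\int_{Z\times Z}(\eta\otimes\zeta)\cup\gamma^A=0 .
\]
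By the projection formula and Poincar\'e duality,
$(\pi_{ij*}u_k^*\eta)\cup\Lambda=0$. As $\Lambda$ is ample, the hard Lefschetz
theorem gives $\pi_{ij*}u_k^*\eta=0$.

For holomorphic $\eta$, this class is the pull-back of $\eta$ by the morphism in
(1), which proves (1). The class $\pi_{jk}^*\gamma^B$ is a sum of terms
$u_j^*\eta'\cup u_k^*\eta$ with $\eta,\eta'\in H_B$, so (2) follows from the
projection formula.
\end{proof}

The class that governs the rest of the proof is
\[
\Gamma=2\Lambda-d\,e_1=(d-2)e_1+2(d-1)e_2+2\gamma^A .
\]
It is of the kind used by Vojta \cite{Vo}. From $2g=(d-1)(d-2)$ we get
$\Lambda^2=d(d-1)$, and then
\begin{equation}\label{Gnum}
\Gamma^2=0,\qquad\Gamma\cdot\Lambda=d(d-1),\qquad\Gamma\cdot e_2=d-2 .
\end{equation}
By \eqref{key},
\begin{equation}\label{Ginv}
\pi_{ij}^*\Gamma=2H-d\,c_i=\pi_{ik}^*\Gamma .
\end{equation}
By \eqref{diag} and \eqref{key},
$\pi_{jk}^*\Delta=d(c_j+c_k)-H-\pi_{jk}^*\gamma^B$. So Lemma~\ref{Bpart}(2),
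\eqref{Gnum} and \eqref{Ginv} give
\begin{equation}\label{Gdiag}
\pi_{jk}^*\Delta\cdot\pi_{ij}^*\Gamma
=\delta\big(2d(d-2)-d(d-1)\big)=\delta\,d(d-3)>0 .
\end{equation}

\section{Webs whose abelian relations are holomorphic}\label{S4}

In \S\S\ref{ss:heights}--\ref{ss:block} the pair $(Z,\Sigma)$ is primitive, with
$g=\rho(d)$. Our aim is to show that $B=0$.

\subsection{Heights}\label{ss:heights}
We do not know in advance whether $\Gamma$ is nef, so we treat two cases together.
\begin{itemize}
\item {\bf Case I:} $\Gamma$ is nef. We put $T=Z\times Z$.
\item {\bf Case II:} $\Gamma$ is not nef. We choose an irreducible curve
$T\subset Z\times Z$ with $\Gamma\cdot T<0$.
\end{itemize}
Let $K$ be an algebraic closure of $\C(T)$, and let $(t,a_0)\in Z(K)^2$ be the
generic point of $T$. Any finite set of $K$-points of complex projective varieties
is represented by morphisms defined on one smooth projective variety $T'$, equipped
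with a generically finite surjection $q:T'\to T$. For $\xi\in\NS(T')_\Q$ put
\[
\hgt\xi=\frac{\xi\cdot q^*\Gamma}{\deg q}\quad\text{in Case I},\qquad
\hgt\xi=\frac{\deg\xi}{\deg q}\quad\text{in Case II}.
\]
This number does not change when $T'$ is replaced by a variety above it. It is
non-negative if $\xi$ is effective or nef. Hence $\la a,b\ra=\hgt[a,b]$ defines a
positive semi-definite symmetric form on
\[
M=\big(J(K)/J(\C)\big)\otimes\mathbb R .
\]
We write $\la a,b\ra_A=\la p_Aa,p_Ab\ra$. For $a,b\in Z(K)$ we put
\[
h(a)=\hgt a^*(\text{point}),\qquad\iota(a,b)=\hgt(a,b)^*\Delta ,
\]
and we extend $h$ additively to divisors. By \eqref{diag} and \eqref{num},
\begin{equation}\label{mumford}
\la a,b\ra=h(a)+h(b)-\iota(a,b),\qquad\la a,a\ra_A=2g\,h(a).
\end{equation}
If $a\neq b$, then $\iota(a,b)\geq0$; this is Mumford's inequality \cite{Mu}.
Finally, if $x\in\Sigma(K)$ and $D_x\geq a+b$, we lift $x$ to $S(K)$ and apply
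\eqref{key}. This gives
\begin{equation}\label{two}
h(D_x)=\hgt(a,b)^*\Lambda=(d-1)\big(h(a)+h(b)\big)+\la a,b\ra_A .
\end{equation}

\subsection{The orbit of $a_0$}
A {\bf block} is an effective divisor $D$ of degree $d-1$ on $Z_K$ such that
$t+D=D_x$ for some $x\in\Sigma(K)$. Two points $a,b\in Z(K)$ are {\bf adjacent} if
$D\geq a+b$ for some block $D$. Equivalently, $(t,a,b)=(u_i,u_j,u_k)(x)$ for some
$x\in S(K)$ and some $i,j,k$. Let $\OO\subset Z(K)$ be the smallest set that
contains $a_0$ and is closed under adjacency. A block that meets $\OO$ is supported
in $\OO$.

Put $\ell=\hgt(t,a_0)^*\Lambda$. By \eqref{two} and induction along a chain of
adjacent points,
\begin{equation}\label{ell}
\hgt(t,a)^*\Lambda=\ell=h(t)+h(D)
\end{equation}
for every $a\in\OO$ and every block $D$ in $\OO$. So the number
\[
\varepsilon=\hgt(t,a)^*\Gamma=2\ell-d\,h(t)
\]
does not depend on $a\in\OO$. It is zero in Case I, since $\Gamma^2=0$, and it is
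negative in Case II. To each $a\in\OO$ we attach the vector
\[
\hat a=a+\frac1{d-1}\,p_At\in M .
\]

\begin{lemma}\label{obtuse}
\begin{enumerate}
\item In Case I, for every $a\in\OO$ the morphism $(t,a):T'\to Z\times Z$ is
surjective and $h(a)=d-2$. Moreover $\ell=d(d-1)$.
\item In both cases, no point of $\OO$ is constant.
\item If $a,b\in\OO$ are distinct, then $\la\hat a,\hat b\ra\leq0$. The inequality
is strict if they are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\ell=\Lambda\cdot\Gamma=d(d-1)$. By \eqref{Ginv} and induction,
$(t,a)^*\Gamma=q^*\Gamma$ on a suitable $T'$. Hence
$\hgt(t,a)^*\xi=\kappa\,\xi\cdot\Gamma$ for every class $\xi$, where
$\kappa=\deg(t,a)/\deg q$. Taking $\xi=\Lambda$ gives $\kappa=1$. Taking $\xi=e_2$
gives $h(a)=d-2$.

(2) In Case I this follows from (1). In Case II, a constant point $a\in\OO$ would
give $\ell=(d-1)h(t)$, and so $\varepsilon=(d-2)h(t)\geq0$, which is false.

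(3) By \eqref{ell}, $\la t,a\ra_A=\ell-(d-1)(h(t)+h(a))$. With \eqref{mumford} we
obtain
\begin{align*}
\la\hat a,\hat b\ra
&=\la a,b\ra+\frac{\la t,a\ra_A+\la t,b\ra_A}{d-1}+\frac{d-2}{d-1}\,h(t)\\
&=\frac{\varepsilon}{d-1}-\iota(a,b).
\end{align*}
This settles Case II and gives the weak inequality in Case I. In Case I, let
$(t,a,b)=(u_i,u_j,u_k)(x)$. The morphism $x:T'\to S$ is surjective by (1), and
$q^*\Gamma=x^*\pi_{ij}^*\Gamma$. So $\iota(a,b)>0$ by \eqref{Gdiag}.
\end{proof}

\subsection{A random walk on the orbit}
For $a\in\OO$, define a probability measure on $\OO$ by
\[
\tau_a=\frac1{d(d-1)(d-2)\,\delta}\sum_{i,j,k}(u_k)_*\,\pi_{ij}^*(t,a).
\]
Here $\pi_{ij}^*(t,a)$ is the fibre of $\pi_{ij}$, seen as a $0$-cycle of degree
$\delta$ on $S_K$. The support of $\tau_a$ is the finite set of points adjacent to
$a$. For a real measure $y$ on $\OO$ with finite support, write
$\hat y=\sum_by(b)\,\hat b$.

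\begin{lemma}\label{walk}
\begin{enumerate}
\item For every $a\in\OO$ we have $\widehat{\tau_a}=-p_A\hat a/(d-2)$.
\item There is a positive function $m$ on $\OO$ such that
$m(a)\tau_a(b)=m(b)\tau_b(a)$ for all $a,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{Bpart}(1), $p_B\widehat{\tau_a}=0$. If $\pi_{ij}(x)=(t,a)$, then
$\sum_{k\neq i,j}p_Au_k(x)=-p_A(t+a)$ in $M$. Hence
\[
p_A\widehat{\tau_a}=-\frac{p_A(t+a)}{d-2}+\frac{p_At}{d-1}
=-\frac{p_A\hat a}{d-2}.
\]

(2) Let $\nu_{ij}(x)$ be the multiplicity of $x\in S(K)$ in its fibre for
$\pi_{ij}$. It is enough to find $m>0$ such that
\begin{equation}\label{balance}
m(a)\,\nu_{ij}(x)=m(b)\,\nu_{ik}(x)\qquad\text{whenever }
(u_i,u_j,u_k)(x)=(t,a,b),\ a\in\OO .
\end{equation}
In Case I these multiplicities equal $1$ by Lemma~\ref{obtuse}(1), and we take
$m=1$.

In Case II we use the Zariski decomposition \cite{Fu}. A pseudo-effective rational
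class on a smooth projective surface can be written in a unique way as $Q+N$, where
$Q$ is a nef class and $N$ is an effective $\Q$-divisor whose components are
orthogonal to $Q$ and have a negative definite intersection matrix. By
\eqref{Gnum}, $\Gamma$ is pseudo-effective. Write $\Gamma=Q+N$. Then $N\neq0$, so
$Q^2=-N^2>0$.

On a desingularization of $S$, the components of $\pi_{ij}^*N$ are orthogonal to the
nef and big class $\pi_{ij}^*Q$. Their intersection matrix is therefore negative
definite, and $\pi_{ij}^*N$ is the negative part of $\pi_{ij}^*\Gamma$. By
\eqref{Ginv} and uniqueness, $\pi_{ij}^*N=\pi_{ik}^*N$ as divisors.

For $a\in\OO$, the image of $(t,a)$ is a curve of negative degree for $\Gamma$,
because $\varepsilon<0$. So it is a component of $N$, and we let $m(a)$ be its
coefficient. For $x$ as in \eqref{balance}, the image of $x$ is a curve
$E\subset S$, and $\nu_{ij}(x)$ is the ramification index of $\pi_{ij}$ along $E$.
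The two sides of \eqref{balance} are the coefficients of $E$ in $\pi_{ij}^*N$ and in
$\pi_{ik}^*N$, so they are equal.
\end{proof}

The next proof combines two elementary arguments. The first is the classical one
for vectors at mutually obtuse angles. The second is the one by which a connected
graph with a single positive eigenvalue is shown to be complete multipartite
\cite{Sm}.

\begin{proposition}\label{finite}
The set $\OO$ is finite, and any two distinct points of $\OO$ are adjacent.
\end{proposition}

\begin{proof}
Call a finitely supported real measure $y$ on $\OO$ \emph{null} if
$\la\hat y,\hat y\ra=0$. Then $\hat y$ is orthogonal to all of $M$, so the null
measures form a vector space.

Let $y\neq0$ be null. By Lemma~\ref{obtuse}(3), replacing $y$ by $|y|$ does not
increase $\la\hat y,\hat y\ra$, so $|y|$ is null. For $c\in\OO$ outside the support
of $y$, all the terms of
\[
\sum_b|y(b)|\,\la\hat b,\hat c\ra=0
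\]
are non-positive, hence zero. By Lemma~\ref{obtuse}(3), $c$ is adjacent to no point
of the support. The support is thus closed under adjacency, so it equals $\OO$. In
particular the null measures form a space of dimension at most one.

Put $\tau^2_a=\sum_b\tau_a(b)\tau_b$. By Lemma~\ref{walk}(1),
$\widehat{\tau_a^2}=p_A\hat a/(d-2)^2$. So the positive measure
$(d-2)\tau_a^2+\tau_a$ is null. It follows that $\OO$ is finite and that
\begin{equation}\label{quad}
(d-2)\tau_a^2+\tau_a=(d-1)\mu
\end{equation}
for a probability measure $\mu$ with full support that does not depend on $a$. By
Lemma~\ref{walk}(2), $\sum_am(a)\tau_a=m$. So \eqref{quad} shows that $m$ is
proportional to $\mu$.

The operator $(\tau\phi)(a)=\sum_b\tau_a(b)\phi(b)$ is therefore self-adjoint on
$L^2(\OO,\mu)$. On the functions of mean zero it satisfies $(d-2)\tau^2+\tau=0$, so
it is negative semi-definite there. Suppose that $a\neq b$ are not adjacent, and put
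$\phi=\mathbf 1_a/\mu(a)-\mathbf 1_b/\mu(b)$. This function has mean zero, and
\[
(\tau\phi,\phi)_{L^2}=\frac{\tau_a(a)}{\mu(a)}+\frac{\tau_b(b)}{\mu(b)}\geq0 .
\]
Hence $\tau\phi=0$. By Lemma~\ref{walk}(2) this means that $\tau_a=\tau_b$. By
Lemma~\ref{walk}(1), $p_Aa=p_Ab$ in $M$, so $a-b$ is constant in $J/B$. The points
$a$ and $b$ are not constant and the pair is primitive, so $a=b$. This is a
contradiction.
\end{proof}

\subsection{The vanishing of $B$}\label{ss:block}

\begin{proposition}\label{Bzero}
There is only one block in $\OO$, and $B=0$.
\end{proposition}

\begin{proof}
Fix $a\in\OO$ and put $w(a)=d(d-1)h(a)-\ell$. By Proposition~\ref{finite},
\eqref{two} and \eqref{ell},
\[
\la a,b\ra_A=\ell-(d-1)\big(h(a)+h(b)\big)
\]
for $b=t$ and for all $b\in\OO\setminus\{a\}$. By \eqref{mumford},
\[
\la a,a\ra_A=\ell-2(d-1)h(a)+w(a).
\]
Let $D$ be a block in $\OO$, and let $n_a\geq0$ be the multiplicity of $a$ in $D$.
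Since $p_A(t+D)=0$ in $M$ and $h(t+D)=\ell$,
\[
0=\la a,t+D\ra_A=d\ell-(d-1)\big(d\,h(a)+\ell\big)+n_aw(a)=(n_a-1)\,w(a).
\]
So $n_a=1$ whenever $w(a)\neq0$.

The function $w$ vanishes at one point at most. In Case I,
$w(a)=d(d-1)(d-3)>0$ for all $a$. In Case II, for $a\neq b$, we have
$w(a)+w(b)=\la a-b,a-b\ra_A$. This is positive, because $\theta$ is ample and
$p_A(a-b)$ is not constant on the curve $T'$, by primitivity. All multiplicities of
$D$ but at most one are therefore equal to $1$, and the last is determined by
$\deg D=d-1$. So $D$ is unique.

Consequently $\tau_a=(D-a)/(d-2)$ for every point $a$ of $D$. By
Lemma~\ref{walk}(1), $p_BD=p_Ba$ in $M$. Summing over the points of $D$ gives
$(d-1)p_BD=p_BD$. So $p_BD=0$, and $p_Ba=0$. Since $a$ is not constant, the map
$Z\to J/A$ is constant. As $Z$ generates $J$, we conclude that $B=0$.
\end{proof}

\subsection{Proofs of Theorem \ref{T2} and of its corollaries}

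\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma~\ref{prim} we may assume that the pair is primitive. By
Proposition~\ref{Bzero}, $Z$ has genus $\rho(d)$ and all the $D_x$ lie in one complete
linear system, of dimension $n\geq2$. No $u_i$ is constant, so this system has no
base point. It defines a morphism $\psi:Z\to\PP^n$.

Each $D_x$ is the inverse image of a hyperplane. If $\psi$ were not birational onto
its image, we would have $\psi\circ u_1=\psi\circ u_j$ for some $j\neq1$, against
$du_1\wedge du_j\neq0$. So $\psi(Z)$ is a non-degenerate curve of degree $d$ and of
geometric genus $\rho(d)$. For $n\geq3$, Castelnuovo's bound
\cite[Ch.~III]{ACGH} limits this genus to $(d-2)^2/4<\rho(d)$. Hence $n=2$, and
$V=\psi(Z)$ is smooth because its geometric and arithmetic genera agree. The
morphism $x\mapsto D_x$ from $\Sigma$ to the net of line sections is finite, and
therefore surjective.
\end{proof}

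\begin{proof}[Proof of Corollary \ref{C1}]
The given forms on $\widetilde Y$ have vanishing wedge products. By the
Castelnuovo--de Franchis theorem, they are the pull-backs of holomorphic forms by a
morphism from $\widetilde Y$ onto a smooth connected curve $Z$, whose fibres are the
leaves. The fibres of $\widetilde Y\to Y$ then give a generically finite rational map
$Y\dashrightarrow Z^{(d)}$. Let $\Sigma$ be the normalization in $\C(Y)$ of the
closure of its image. Theorem~\ref{T2} applies to $(Z,\Sigma)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Suppose that there is an isogeny from the Jacobian of a smooth plane curve $V$ of
degree $d$ onto $P$. We take for $C$ the image of $V$, and we use the ordered line
sections.

Conversely, let $Z$ be the normalization of $C$. Lift the given component to $Z^d$,
cut it down to a surface by general very ample divisors, and normalize. This gives
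an admissible pair $(Z,\Sigma)$. The surjection $J\to P$ kills $B$. By
Proposition~\ref{hodge}, $g=\rho(d)$ and $J/B\to P$ is an isogeny. By
Theorem~\ref{T2}, $J/B$ is isogenous to the Jacobian of a smooth plane curve of
degree $d$.
\end{proof}

\section{Webs in general position}\label{S5}

Let $(Z,\Sigma)$ be an admissible pair in general position. We show that, after a
finite covering, all its abelian relations come from holomorphic forms on a
connected curve.

Let $\Sigma^\circ$ be the Zariski open set of smooth points of $\Sigma$ at which $D_x$
is reduced and no $du_i\wedge du_j$ vanishes. Let $S^\circ$ be its inverse image in
$S$. The germs of abelian relations of a regular web form a local system
\cite{He}. So $\pi_1(\Sigma^\circ)$ acts on the space of abelian relations at a base
point. We call this representation $R$, and we write
$\sigma:\pi_1(\Sigma^\circ)\to\mathfrak S_d$ for the action on the $u_i$.

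\subsection{Local study}
The local monodromy of abelian relations along the discriminant is also the main
tool of \cite{FMP}. We need only two simple facts about it.

\begin{lemma}\label{ext}
Assume {\rm(G1)}. Let $E\subset S$ be an irreducible curve and $y$ a general point of
$E$. Every germ of abelian relation at a point of $S^\circ$ close to $y$ extends
holomorphically to a neighbourhood of $y$. If $u_i$ is not constant on $E$, its $i$-th
component is the pull-back by $u_i$ of a form holomorphic near $u_i(y)$.
\end{lemma}

\begin{proof}
Let $z$ be a local equation of $E$. If $u_i$ is not constant on $E$, then $(u_i,z)$
are coordinates at $y$. On a small polydisc minus $E$, the $i$-th component continues
as a multivalued closed form $\phi\,du_i$. Then $\partial\phi/\partial z=0$, so $\phi$
is a single-valued holomorphic function of $u_i$. By (G1), at most one $u_i$ is
constant on $E$. The corresponding component is minus the sum of the others, so it
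extends too.
\end{proof}

\begin{lemma}\label{fold}
We have $\sigma(\ker R)=\mathfrak S_d$. Consequently, an abelian relation with one
zero component is zero.
\end{lemma}

\begin{proof}
Let $E\subset S$ lie over a fold $F$. The inertia group of $E$ is generated by an
involution that exchanges $u_1$ and $u_2$, say, and fixes the other $u_i$. No $u_i$ is
constant on $E$. By Lemma~\ref{ext}, continuation around $F$ does not change the
components of index $i\geq3$ of an abelian relation. The difference between the
relation and its continuation thus has at most two non-zero components. It is zero,
because $du_1\wedge du_2\neq0$.

So $\sigma(\ker R)$ is a normal subgroup of $\mathfrak S_d$ that contains a
transposition, and it is the whole group. Continuation along a suitable loop in
$\ker R$ therefore carries any component of a relation to any other component of the
same relation.
\end{proof}

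\subsection{Finiteness of the monodromy}

\begin{lemma}\label{finmon}
The representation $R$ has finite image.
\end{lemma}

\begin{proof}
A loop in $S^\circ$ contained in a fibre of $u_i$ does not change the $i$-th component
of a relation. By Lemma~\ref{fold}, it acts trivially.

Let $v:S\to Z_1$ be the Stein factorization of $u_1$. Over a dense Zariski open set
$Z_1^\circ$, the map $U=S^\circ\cap v^{-1}(Z_1^\circ)\to Z_1^\circ$ is a topological
fibration with connected fibres. So the action of $\pi_1(U)$ factors through
$\pi_1(Z_1^\circ)$. A component of a general fibre of $u_2$ in $U$ is an algebraic
curve that dominates $Z_1^\circ$. The image of its fundamental group has finite index
in $\pi_1(Z_1^\circ)$, and it acts trivially. Hence $\pi_1(U)$ acts through a finite
group. Finally, the image of $\pi_1(U)$ has finite index in $\pi_1(\Sigma^\circ)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
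Let $\Sigma'\to\Sigma$ be the finite normal cover that corresponds to $\ker R$. The pair
$(Z,\Sigma')$ is admissible and satisfies (G1), and its abelian relations are
single-valued. Let $I$ be the normalization of
\[
\{(x,a)\in\Sigma'\times Z\ :\ a\in D_x\}.
\]
It has degree $d$ over $\Sigma'$, and it is irreducible by Lemma~\ref{fold}. Let
$v:I\to Z'$ be the Stein factorization of $I\to Z$. Then $Z'$ is a smooth connected
projective curve. The images under $v$ of the fibres of $I\to\Sigma'$ define a morphism
$\Sigma'\to Z'^{(d)}$, which is finite because it lifts $\Sigma'\to Z^{(d)}$. The pair
$(Z',\Sigma')$ is admissible, and its web is the pull-back of $\T_{(Z,\Sigma)}$.

An abelian relation $(\omega_i)$ defines a closed holomorphic form on the part of $I$
over $\Sigma^\circ$, equal to $\omega_i$ on the $i$-th sheet. This form vanishes on the
fibres of $v$, and the general fibre is irreducible. So it is $v^*\eta$ for a form
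$\eta$ that is holomorphic outside a finite subset of $Z'$.

Let $p$ be a point of this subset. Let $S'$ be the Galois cover attached to
$(Z,\Sigma')$ as in Section~\ref{S2}; it maps onto $I$. At a general point of a component
of the fibre of $S'\to Z'$ over $p$, this map is $(z,z')\mapsto z^n$ in suitable
coordinates. By Lemma~\ref{ext}, the pull-back of $\eta$ is holomorphic there. So the
Laurent expansion of $\eta$ at $p$ has no polar term.

Thus $\eta\in\A(Z',\Sigma')$, and the linear map $(\omega_i)\mapsto\eta$ is injective. If
$\T_{(Z,\Sigma)}$ has maximal rank, then $\dim\A(Z',\Sigma')=\rho(d)$, and
Theorem~\ref{T2} gives the conclusion. \qed

\section{Remarks and open questions}\label{S6}

\subsection{On general position}
Theorem~\ref{T1} is false without some such hypothesis. To five unordered points of
$\PP^1$, attach the $j$-invariants of their five subsets of four points. This gives an
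admissible pair with $Z=\PP^1$ and monodromy group $\mathfrak S_5$, whose web is Bol's
non-algebraizable web of maximal rank. Condition (G1) fails, since three of the
invariants become infinite when two of the points collide.

\subsection{On the classification of all planar webs of maximal rank}
We do not obtain this classification. Two restrictions in our method stand in the way.

The first concerns poles. Proposition~\ref{hodge} relies on the polarization of $J/B$,
and we know no sharp substitute for it when the abelian relations have poles. So our
theorems do not cover the webs dual to singular plane curves.

The second is the connectedness of $Z$. Mumford's inequality uses the diagonal of
$Z\times Z$, so it compares only points of the same curve. We do not know whether a web
defined by $d$ fibrations onto unrelated curves must be algebraizable when it has
$\rho(d)$ independent holomorphic abelian relations.

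\end{document}
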